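\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}

\newtheoremstyle{citing}
  {3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{thmx}{}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Almost All Finite $p$-Groups Have No Coprime Automorphisms: \\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Helleloid and Martin proved that the automorphism group of a finite $p$-group is
almost always a $p$-group, when the groups are sorted by $p$, by the number of
generators, and by the lower $p$-length, and one of these parameters tends to
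infinity. We give a short proof, based on a direct count of the normal subgroups
that are invariant under an automorphism of order prime to $p$. The argument is
the same for all primes and needs no computer calculations. It also widens the
range of the theorem: the limit in the lower $p$-length holds for two or more
generators, where five were required before.

\section*{Notation and Terminology}

Throughout, $p$ is a prime and groups are counted up to isomorphism. Unless we
say otherwise, $d$ and $n$ are integers with $d, n \ge 2$.
\begin{itemize}
\item $d(H) =$ the least number of generators of a group $H$.
\item $\gamma_j(H) =$ the $j$-th term of the lower central series, with
$[x,y] = x^{-1}y^{-1}xy$.
\item $H_i =$ the $i$-th term of the \emph{lower $p$-series}: $H_1 = H$ and
$H_{i+1} = H_i^p[H_i,H]$. The \emph{lower $p$-length} of $H$ is at most $n$ when
$H_{n+1} = 1$.
\item $F =$ the free group on $y_1, \dots, y_d$, \quad $G = F/F_{n+1}$, \quad
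$V = G/G_2 \cong \F_p^d$.
\item $L_j =$ the degree $j$ component of the free Lie algebra on the vector
space $V$, and $W_i = L_1 \oplus \cdots \oplus L_i$. The group $\Aut(G)$ acts on
these spaces through $\GL(V)$.
\item $\ell_j = \dim L_j$ and $d_i = \dim W_i = \ell_1 + \cdots + \ell_i$.
\item $s_\sigma(W) =$ the number of $\sigma$-invariant subspaces of an
$\F_p$-vector space $W$.
\end{itemize}

\section{Introduction}

When $p$ is odd, most of the finite $p$-groups that one meets in practice have
automorphisms of order prime to $p$. Martin~\cite{mar} announced in 1986 that
such groups are nevertheless rare if $p$-groups are sorted by their number of
generators and their lower $p$-length. Helleloid and Martin~\cite{hm} proved a
more general statement, and Helleloid~\cite{hel} gave an expanded account of the
proof, which is the simplest one we know of. One can also sort $p$-groups by
their order. In that setting, Su and Xia~\cite{sx} and Li and Qiao~\cite{lq} have
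recently shown that almost all groups of order $p^m$ have lower $p$-length~$2$ as
$m \to \infty$. We will not use their results.

The groups in question are the quotients $G/N$ with $N \le G_2$. The proof
in~\cite{hel,hm} first shows that $N$ almost always lies in the last term $G_n$.
This takes a description of the modules $F_i/F_{i+1}$ and of the power and
commutator maps between them (with a separate analysis for $p=2$), an expansion
theorem for subspaces of free Lie algebras, and a delicate estimate for sums of
products of Gaussian coefficients. The proof then shows that almost all
$\GL(V)$-orbits on subspaces of $G_n$ are regular, using Hall polynomials and a
separate analysis for $n=2$.

The goal of this paper is to show that both steps can be omitted. We count only
the exceptional groups, and for these $N$ is invariant under an automorphism of
order prime to $p$. Such an automorphism acts semisimply on every elementary
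abelian section, so invariant subspaces can be counted from eigenvalues. The
resulting saving is large enough that a crude bound suffices for the part of $N$
lying above $G_n$. That bound comes from an equivariant form of the fact that a
subgroup of a finite abelian group needs no more generators than the group does.

Several ingredients are borrowed. The passage from groups to orbits of normal
subgroups is the one in~\cite{hel,hm}, and the lower bound on the number of groups
follows Higman~\cite{hig}. Building $N$ one layer at a time is the idea behind the
$p$-group generation algorithm of Newman~\cite{new} and O'Brien~\cite{obr}, and
bounding the choices at each layer by a rank is a usual device in subgroup growth
(see Lubotzky and Segal~\cite{ls}). The dimension of $G_n$ is classical; the proof
that we include uses the expansion of Magnus~\cite{mag} in the manner of Chen,
Fox, and Lyndon~\cite{cfl} and Efrat~\cite{efr}. Apart from textbook algebra, the
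only result that we quote is the Lyndon basis theorem.

Section~\ref{s_main} states the theorem and reduces it to four counting results,
which are proved in Sections~\ref{s_enum} through~\ref{s_sub}.
Appendix~\ref{a_est} contains the arithmetic.

\section{The Main Theorem}
\label{s_main}

\subsection{The Statement}

\begin{thm} \label{mainthm}
Among the $p$-groups $H$ with $d(H) = d$ and lower $p$-length at most $n$, let
$r_{p,d,n}$ be the proportion for which $\Aut(H)$ is a $p$-group.
\begin{enumerate}
\item[(a)] For fixed $p$ and $n \ge 2$, we have $r_{p,d,n} \to 1$ as $d \to \infty$.
\item[(b)] For fixed $p$ and $d \ge 2$, we have $r_{p,d,n} \to 1$ as $n \to \infty$.
\item[(c)] If $n = 2$ and $d \ge 7$, or if $n \ge 3$ and $d \ge 5$, then
$r_{p,d,n} \to 1$ as $p \to \infty$.
\end{enumerate}
\end{thm}

In~\cite[Theorem 2.1]{hel}, part (b) requires $d \ge 5$, and the cases of (c) with
$n \ge 3$ require $d \ge 17$, $8$, $6$, or $5$ according as $n \ge 3$, $4$, $5$,
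or $10$. The case $n = 2$ of (c) is printed there with no condition on $d$. This
is an oversight: the proof assumes $d \ge 10$ (see~\cite[Corollary 2.7]{hel}), as
does the statement in~\cite{hm}, and we will see in Section~\ref{remarksec} that
the assertion is false for $d \le 2$. With that condition restored, both earlier
statements are contained in Theorem~\ref{mainthm}.

\subsection{An Outline of the Proof}

Call $H$ \emph{admissible} if $d(H) = d$ and $H_{n+1} = 1$, and
\emph{exceptional} if in addition $\Aut(H)$ is not a $p$-group. The first two
results give a lower bound for the number of admissible groups and tell us where
to look for the exceptional ones.

\begin{thm} \label{enumthm}
\begin{enumerate}
\item[(a)] If $\dim G_n = m$, there are at least $p^{(m^2-1)/4-d^2}$ admissible
groups.
\item[(b)] There is a set $\Sigma$ of at most $p^d$ automorphisms of $G$, each of
prime order different from $p$, such that every exceptional group is isomorphic
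to $G/N$ for a normal subgroup $N \le G_2$ invariant under some member of $\Sigma$.
\end{enumerate}
\end{thm}

\begin{thm} \label{dimthm}
The dimension of $G_n$ is at least $d_n$.
\end{thm}

The other two results count invariant subgroups. To state them, put
\[
a = \begin{cases} d-1 & \text{if } n = 2, \\ \ell_{n-1} & \text{if } n \ge 3. \end{cases}
\]

\begin{thm} \label{normalthm}
If $\sigma \in \Aut(G)$ has order prime to $p$, then at most
$\prod_{i=2}^n s_\sigma(W_i)$ normal subgroups of $G$ lie in $G_2$ and are
$\sigma$-invariant.
\end{thm}

\begin{thm} \label{subthm}
If $1 \ne \sigma \in \Aut(G)$ has order prime to $p$, then
$s_\sigma(W_i) \le 2^{d_i} p^{d_i^2/4}$ for all $i$, and
$s_\sigma(W_n) \le 2^{d_n} p^{(d_n^2 - 2a(d_n-a))/4}$.
\end{thm}

Together these give a single inequality that covers all three limits. Define
\begin{equation} \label{deeqn}
D = \sum_{i=2}^n d_i, \qquad
\Delta = 2a(d_n-a) - \sum_{i=2}^{n-1} d_i^2, \qquad
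E = \Delta - (2d+1)^2.
\end{equation}
None of these numbers depends on $p$.

\begin{cor} \label{boundcor}
For every prime $p$ and all $d, n \ge 2$,
\[
1 - r_{p,d,n} \le 2^D p^{-E/4}.
\]
\end{cor}

\begin{proof}
By Theorems~\ref{enumthm}(b), \ref{normalthm}, and~\ref{subthm}, there are at most
$p^d \cdot 2^D p^{(d_n^2-\Delta)/4}$ exceptional groups. By
Theorems~\ref{enumthm}(a) and~\ref{dimthm}, there are at least
$p^{(d_n^2-1)/4-d^2}$ admissible groups. Divide the first number by the second.
\end{proof}

\subsection{The Conclusion of the Proof and Some Remarks}
\label{remarksec}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
In cases (a) and (b), Lemma~\ref{estlem} gives $E/D \to \infty$, so eventually
$2^D p^{-E/4} \le 2^{D-E/4}$, which tends to $0$. In case (c), $D$ and $E$ are
fixed, and the same lemma gives $E > 0$. Now apply Corollary~\ref{boundcor}.
\end{proof}

The proof shows that the limits (a) and (b) are uniform in $p$. The groups
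produced for Theorem~\ref{enumthm}(a) have lower $p$-length exactly $n$, so
Theorem~\ref{mainthm} also holds with ``exactly $n$'' in place of ``at most $n$''.
On the other hand, the longer argument of~\cite{hel,hm} has two by-products that
ours does not recover: almost always $H/H_n \cong F/F_n$, and almost always
$\Aut(H)$ is trivial on $H/H_2$.

Some restriction on $d$ is needed. Let $p$ be odd. Cyclic groups admit inversion,
so $r_{p,1,n} = 0$, and the range of $d$ in (b) is best possible. We also have
$r_{p,2,2} = 0$. Indeed, when $d = n = 2$, taking $p$-th powers and commutators
gives an equivariant surjection $V \oplus (V \wedge V) \to G_2$. A reflection of
$V$ with eigenspaces $U^+$ and $U^-$ has eigenspaces $U^+$ and
$U^- \oplus (V \wedge V)$ on this three-dimensional space. For a suitable
reflection, any given line lies in the second eigenspace, or any given plane
contains the first. Thus every $N \le G_2$ is invariant under a lift of a
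reflection (see Lemma~\ref{liftlem}), and $|\Aut(G/N)|$ is even.

By Lemma~\ref{estlem}(b) and (c), $E$ is positive for all but finitely many pairs
$d, n \ge 2$. So the following question is now settled apart from finitely many
cases, among them $n = 2$ and $3 \le d \le 6$.

\begin{question}
For which pairs $d, n \ge 2$ does $r_{p,d,n}$ tend to $1$ as $p \to \infty$?
\end{question}

\section{The Lower $p$-Series and Isomorphism Classes}
\label{s_enum}

In this section we prove Theorem~\ref{enumthm}. By induction, each $F_i$ has
finite index in $F$ and is finitely generated, so $G$ is a finite $p$-group. Its
Frattini subgroup is $G_2$. If $H_{n+1} = 1$, then any choice of images in $H$ for
$y_1, \dots, y_d$ defines a homomorphism $G \to H$. By the Burnside Basis Theorem,
the admissible groups are therefore the quotients $G/N$ with $N \le G_2$. We will
use the standard inclusion $[G_i,G_j] \le G_{i+j}$ (see Huppert and
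Blackburn~\cite[Chapter VIII, Theorem 1.5]{hb}).

\begin{lem} \label{liftlem}
\begin{enumerate}
\item[(a)] If $N, N' \le G_2$ are normal in $G$, then every isomorphism
$G/N \to G/N'$ is induced by an automorphism of $G$ taking $N$ to $N'$.
\item[(b)] The map $\Aut(G) \to \GL(V)$ is onto. Its kernel $K$ is a $p$-group
and acts trivially on $G_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Given an isomorphism $\beta$, define an endomorphism $\alpha$ of $G$ by sending
each $y_k$ to an element of the coset $\beta(y_kN)$. Then $\alpha$ induces
$\beta$, so $\alpha^{-1}(N') = N$ and $\alpha(G)N' = G$. As $N'$ lies in the
Frattini subgroup, $\alpha$ is onto and hence bijective. This proves (a).

The case $N = N' = G_2$ shows that every element of $\GL(V)$ has exactly $|G_2|^d$
lifts, so the map is onto and $K$ is a $p$-group. Suppose that $\alpha \in K$ is
trivial on $G_i/G_{i+1}$, and let $x \in G_i$ and $y \in G$. Then
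$\alpha(x) \in xG_{i+1}$ and $\alpha(y) \in yG_2$. Modulo $G_{i+2}$, the subgroup
$G_{i+1}$ is central of exponent dividing $p$, and $G_2$ centralizes $G_i$. So
$\alpha$ fixes $x^p$ and $[x,y]$ modulo $G_{i+2}$; that is, $\alpha$ is trivial on
$G_{i+1}/G_{i+2}$. By induction, it is trivial on $G_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{enumthm}]
(a) The graphs of the linear maps
$\F_p^{\lfloor m/2 \rfloor} \to \F_p^{\lceil m/2 \rceil}$ give at least
$p^{(m^2-1)/4}$ proper subspaces $N$ of $G_n$. They are central in $G$ and lie in
$G_2$. By Lemma~\ref{liftlem}, at most $|\GL(V)| \le p^{d^2}$ of them have
quotients in any one isomorphism class.

(b) Sort the automorphisms of $G$ of prime order different from $p$ by their
characteristic polynomials on $V$, and let $\Sigma$ contain one automorphism for
each polynomial that occurs. Then $|\Sigma| \le p^d$.

Suppose that $N \le G_2$ and that a prime $q \ne p$ divides $|\Aut(G/N)|$. The
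stabilizer of $N$ in $\Aut(G)$ maps onto $\Aut(G/N)$, so it contains an element
$\tau$ of order $q$. Let $\sigma \in \Sigma$ have the same characteristic
polynomial. The images of $\sigma$ and $\tau$ in $\GL(V)$ are semisimple, and
hence conjugate. So some conjugate $\tau'$ of $\tau$ in $\Aut(G)$ lies in
$\sigma K$. Since $K$ is a $p$-group, $\langle \sigma \rangle$ and
$\langle \tau' \rangle$ are Sylow $q$-subgroups of $K\langle \sigma \rangle$. Thus
$\langle \sigma \rangle = \alpha \langle \tau \rangle \alpha^{-1}$ for some
$\alpha \in \Aut(G)$. The subgroup $\alpha(N)$ is $\sigma$-invariant, and
$G/\alpha(N) \cong G/N$.
\end{proof}

\section{Lyndon Words and the Dimension of $G_n$}
\label{s_free}

Order the words in the letters $x_1 < \cdots < x_d$ lexicographically, and write
$|w|$ for the length of $w$. A non-empty word is a \emph{Lyndon word} if it
precedes each of its proper non-empty suffixes.

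\begin{thm}[{Chen, Fox, and Lyndon~\cite{cfl}; see Reutenauer~\cite[Chapters 4 and 5]{reu}}]
\label{lyndonthm}
Each Lyndon word $w$ has a bracketing $b[w]$ with the following properties.
\begin{enumerate}
\item[(a)] Over any field, the Lie monomials $b[w]$ with $|w| = j$ form a basis
for the degree $j$ component of the free Lie algebra on $x_1, \dots, x_d$.
\item[(b)] When brackets are expanded by the rule $[u,v] = uv-vu$, the monomial
$b[w]$ becomes $w$ plus an integer combination of later words of the same length.
\end{enumerate}
\end{thm}

In particular, there are $\ell_j$ Lyndon words of length $j$. Every word is
uniquely a power of a rotation of a Lyndon word, which gives Witt's formula in the
form
\begin{equation} \label{witteqn}
\sum_{k \mid j} k\ell_k = d^j.
\end{equation}

\begin{thmx}[Theorem~\ref{dimthm}]
The dimension of $G_n$ is at least $d_n$.
\end{thmx}

\begin{proof}
Let $R$ be the ring of power series over $\Z$ in the non-commuting variables
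$x_1, \dots, x_d$, and let $I$ be the ideal of series with constant term divisible
by $p$. Define $\theta : F \to R^\times$ by $\theta(y_k) = 1+x_k$. For units $1+u$
and $1+v$, the group commutator is
\begin{equation} \label{comeqn}
[1+u,1+v] = 1 + (1+u)^{-1}(1+v)^{-1}(uv-vu).
\end{equation}
If $u \in I^i$ and $v \in I$, then both this commutator and $(1+u)^p$ lie in
$1+I^{i+1}$. So $\theta(F_i) \subseteq 1+I^i$ by induction. Consequently, for
$h \in F_{n+1}$ and $1 \le j \le n$, each word of length $j$ has a coefficient in
$\theta(h)$ that is divisible by $p^{n+1-j}$.

For each Lyndon word $w$ with $|w| \le n$, let $g_w \in \gamma_{|w|}(F)$ be the
group commutator in $y_1, \dots, y_d$ that is bracketed like $b[w]$. By
Equation~\ref{comeqn} and induction, $\theta(g_w)$ is $1+b[w]$ plus terms of
higher degree. The $d_n$ elements $g_w^{p^{n-|w|}}$ lie in $F_n$, and we claim
that they are independent modulo $F_{n+1}$. Let
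\[
h = \prod_w g_w^{c_w p^{n-|w|}},
\]
where $0 \le c_w < p$ and some $c_w$ is non-zero. Let $j$ be the least length of a
word $w$ with $c_w \ne 0$. The degree $j$ part of $\theta(h)$ is
$p^{n-j}\sum_{|w|=j} c_w b[w]$. If $w$ is the first word of length $j$ with
$c_w \ne 0$, then its coefficient is $c_w p^{n-j}$ by Theorem~\ref{lyndonthm}(b).
This is not divisible by $p^{n+1-j}$, so $h \notin F_{n+1}$.
\end{proof}

\section{Counting Invariant Normal Subgroups}
\label{s_normal}

Fix $\sigma \in \Aut(G)$ of order prime to $p$. By Maschke's Theorem, a finite
$\F_p\langle\sigma\rangle$-module is the direct sum of its composition factors,
and each of its quotients is isomorphic to a submodule. The next lemma is the key
step.

\begin{lem} \label{sectionlem}
Let $A \ge B \ge \gamma_{i+1}(G)$ be $\sigma$-invariant normal subgroups of $G$
with $A/B$ elementary abelian. Then $A/B$ is isomorphic to an
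$\F_p\langle\sigma\rangle$-submodule of $W_i$.
\end{lem}

\begin{proof}
Write $\gamma_j = \gamma_j(G)$. The subgroups $(A \cap \gamma_j)B/B$, for
$j = 1, \dots, i+1$, form a series from $A/B$ to $1$. It is enough to embed the
$j$-th factor of this series in $L_j$. That factor is an elementary abelian
quotient of
\[
S = (A \cap \gamma_j)\gamma_{j+1}/\gamma_{j+1} \;\le\; T = \gamma_j/\gamma_{j+1}.
\]
In additive notation, it is therefore a quotient of $S/pS$.

Let $S[p]$ be the kernel of multiplication by $p$ on $S$. Since $S/S[p] \cong pS$,
the modules $S/pS$ and $S[p]$ have the same composition factors, and so they are
isomorphic. The same holds for $T$. Hence
\[
S/pS \cong S[p] \le T[p] \cong T/pT.
\]
Finally, commutation makes $\bigoplus_j \gamma_j/\gamma_j^p\gamma_{j+1}$ into a
graded Lie algebra over $\F_p$, generated by its first component $V$, on which
$\sigma$ acts as an automorphism. Its $j$-th component $T/pT$ is thus a quotient
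of $L_j$.
\end{proof}

\begin{thmx}[Theorem~\ref{normalthm}]
If $\sigma \in \Aut(G)$ has order prime to $p$, then at most
$\prod_{i=2}^n s_\sigma(W_i)$ normal subgroups of $G$ lie in $G_2$ and are
$\sigma$-invariant.
\end{thmx}

\begin{proof}
Given such a subgroup $N$, consider the chain
\[
G_2 = NG_2 \ge NG_3 \ge \cdots \ge NG_{n+1} = N.
\]
Suppose that $2 \le i \le n$ and that $A = NG_i$ is known. Let $B = A^p[A,G]$, so
that $B \ge G_{i+1} \ge \gamma_{i+1}(G)$. The group $A/NG_{i+1}$ is the image of
$G_i/G_{i+1}$ in $G/NG_{i+1}$, so it is central and elementary abelian. Therefore
$B \le NG_{i+1} \le A$, and $NG_{i+1}$ is determined by the $\sigma$-invariant
subspace $NG_{i+1}/B$ of $A/B$. By Lemma~\ref{sectionlem}, there are at most
$s_\sigma(W_i)$ such subspaces. Multiplying over $i$ gives the bound.
\end{proof}

\section{Counting Invariant Subspaces}
\label{s_sub}

We first bound the number of invariant subspaces in terms of eigenvalues, and then
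read off the eigenvalues on $W_n$ from the Lyndon basis.

\begin{lem} \label{eigenlem}
Let $\sigma$ be an invertible linear map of order prime to $p$ on an
$m$-dimensional $\F_p$-vector space $W$. For $\lambda \in \overline{\F}_p$, let
$m_\lambda$ be the multiplicity of $\lambda$ as an eigenvalue of $\sigma$. Then
\[
s_\sigma(W) \le 2^m p^{\sum_\lambda m_\lambda^2/4}.
\]
\end{lem}

\begin{proof}
The space $W$ is the direct sum of the kernels of $f(\sigma)$, where $f$ runs over
the monic irreducible polynomials, and each invariant subspace decomposes in the
same way. So we may assume that $f(\sigma) = 0$ for a single $f$, say of degree
$e$. Then $W$ is a vector space of dimension $k = m/e$ over the field
$\F_p[\sigma]$ of order $p^e$, and the invariant subspaces are its subspaces over
that field. A subspace of dimension $t$ has a basis in reduced echelon form,
specified by a set of pivot columns and at most $t(k-t) \le k^2/4$ further
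entries. Hence $s_\sigma(W) \le 2^k p^{ek^2/4}$. There are $e$ eigenvalues, each
of multiplicity $k$, so the result follows.
\end{proof}

\begin{thmx}[Theorem~\ref{subthm}]
If $1 \ne \sigma \in \Aut(G)$ has order prime to $p$, then
$s_\sigma(W_i) \le 2^{d_i} p^{d_i^2/4}$ for all $i$, and
$s_\sigma(W_n) \le 2^{d_n} p^{(d_n^2 - 2a(d_n-a))/4}$.
\end{thmx}

\begin{proof}
The first bound is immediate from Lemma~\ref{eigenlem}. For the second, note that
$\sigma \notin K$, since $K$ is a $p$-group. So $\overline{\F}_p \otimes V$ has a
basis of eigenvectors $x_1, \dots, x_d$ in which the eigenvalue of $x_1$ is not
$1$. Let $X$ be the set of the $d_n$ Lyndon words of length at most $n$ in these
letters. The elements $b[w]$ with $w \in X$ form a basis of eigenvectors for
$\overline{\F}_p \otimes W_n$, and the eigenvalue $\lambda(w)$ of $b[w]$ is the
product of the eigenvalues of the letters of $w$. Thus $\sum m_\lambda^2$ counts
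the pairs $(u,v) \in X \times X$ with $\lambda(u) = \lambda(v)$. We must find
$2a(d_n-a)$ pairs with $\lambda(u) \ne \lambda(v)$.

If $w \ne x_1$ is a Lyndon word, then $w$ is not a power of $x_1$. So $x_1w$
precedes $w$, and hence precedes every non-empty suffix of $w$; that is, $x_1w$ is
a Lyndon word. (This fact is also used, for another purpose,
in~\cite[Lemma 4.14]{hel}.) Taking $|w| = n-1$, we obtain $a$ disjoint subsets
$\{w, x_1w\}$ of $X$, each with $\lambda(w) \ne \lambda(x_1w)$. Let $Y$ be their
union. Every word in $X$ differs in eigenvalue from at least one member of each of
these subsets, and so from at least $a$ words in $Y$. Among the pairs with
$\lambda(u) \ne \lambda(v)$, there are therefore at least $ad_n$ with $v \in Y$,
and at least $a(d_n-2a)$ with $v \notin Y$. The total is $2a(d_n-a)$.
\end{proof}

\appendix
\section{Numerical Estimates for Theorem~\ref{mainthm}}
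\label{a_est}

Equation~\ref{witteqn} gives $j\ell_j \le d^j$, and substituting this back into
the equation gives
\begin{equation} \label{lbounds}
d^j - \sum_{1 \le k \le j/2} d^k \le j\ell_j \le d^j.
\end{equation}
In particular, $\ell_j \sim d^j/j$ as $d \to \infty$ or as $j \to \infty$.

\begin{lem} \label{estlem}
Let $D$ and $E$ be as in Equation~\ref{deeqn}.
\begin{enumerate}
\item[(a)] For fixed $n \ge 2$, we have $E/D \to \infty$ as $d \to \infty$.
\item[(b)] For fixed $d \ge 2$, we have $E/D \to \infty$ as $n \to \infty$.
\item[(c)] If $n = 2$ and $d \ge 7$, or if $n \ge 3$ and $d \ge 5$, then $E > 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Here $d_i \sim d^i/i$ and $a \sim d^{n-1}/(n-1)$. So
$E \sim 2d^{2n-1}/(n(n-1))$, while $D \sim d^n/n$.

(b) Since $\ell_{n-1}/\ell_n \to 1/d$, the Stolz--Ces\`aro Theorem gives
$d_{n-1}/d_n \to 1/d$, and then
\[
\frac{D}{d_n} \to \frac{d}{d-1}, \qquad
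\frac{1}{d_n^2}\sum_{i=2}^{n-1} d_i^2 \to \frac{1}{d^2-1}, \qquad
\frac{a}{d_n} = \frac{d_{n-1}-d_{n-2}}{d_n} \to t = \frac{d-1}{d^2}.
\]
As $1/d^2 \le t \le 1/4$, it follows that
\[
\frac{E}{d_n^2} \to 2t(1-t) - \frac{1}{d^2-1} \ge \frac{3}{2d^2} - \frac{4}{3d^2} > 0.
\]
So $E$ has the order of $d_n^2$, while $D$ has the order of $d_n$.

(c) If $n = 2$ and $d \ge 7$, then $d_2 = d(d+1)/2$ and
\[
\Delta = (d-1)(d^2-d+2) \ge 6(d^2-d+2) > (2d+1)^2.
\]
Now let $n \ge 3$ and $d \ge 5$. For $j \ge 3$, the sum in Equation~\ref{lbounds}
is at most $d + \cdots + d^{j-2} \le d^j/20$, so
\[
\frac{\ell_j}{\ell_{j-1}} \ge \frac{19}{20} \cdot \frac{j-1}{j} \cdot d
\ge \frac{19}{6} > 3.
\]
Also $\ell_2 = d(d-1)/2 \ge 2d = 2\ell_1$. By induction, $d_i \le (3/2)\ell_i$ for
all $i \ge 2$. Hence
\[
\sum_{i=2}^{n-1} d_i^2 \le \frac{9}{4}\,a^2\left(1 + \frac19 + \frac1{81} + \cdots\right) < 3a^2.
\]
Since $d_n - a \ge \ell_n \ge 3a$ and $a \ge \ell_2 \ge 2d$, we conclude that
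$\Delta > 3a^2 \ge 12d^2 > (2d+1)^2$.
\end{proof}

\end{document}
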